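\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\alg}{\operatorname{ALG}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Graph Searching with Predictions by Vertex Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent walks through an unknown weighted graph in search of a hidden goal, and each vertex offers a possibly wrong prediction of its distance to that goal. DePavia, Tani and Vakilian proved that on any $n$-vertex directed graph the agent need travel no more than the optimal distance, plus the sum of the underestimates, plus $n$ times the largest overestimate. We prove this theorem by a short induction that examines only the agent's first move. The idea is that a visited vertex can be eliminated without changing any distance, which leaves a smaller instance of the same problem. The same induction handles relative error. There it matches or improves both of their bounds with a single algorithm, which does not know the error level and works on all undirected graphs rather than only on trees.
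\end{abstract}

\section{Introduction}

In \emph{graph searching}, an agent starts at a root $r$ of a weighted graph $G$ and moves along its edges until it reaches a goal $g$. It recognizes the goal only on arrival, and it pays for the distance it covers. We study the \emph{exploration} version of the problem, in which the graph is revealed as the agent moves.

\citet{banerjee} added predictions to this problem: every vertex $v$ carries an estimate $f(v)$ of its distance to $g$. Their exploration algorithm applies to unweighted trees, and its cost depends on the number of wrong predictions. \citet{dtv} measured the size of the errors instead. Their main theorem bounds the cost of a greedy search on every weighted directed graph in terms of the \textbf{absolute} errors. For trees, they also gave two algorithms for predictions of bounded \textbf{relative} error.

This paper gives a simpler proof of that main theorem. The original proof, which is already short, follows the agent through its whole run. It tracks the explored subgraph and its boundary, picks a witness on the boundary in every iteration, and shows that the explored and true distances to the witness agree. It then sums progress and error terms, with separate accounts for the visited vertices and the witnesses. None of this is needed for the \emph{first} move, where the agent merely compares the arcs leaving the root. We turn every move into a first move by eliminating the vertex that the agent has just left. What remains is one inequality and an induction on the number of vertices.

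\paragraph{Related Works}
The greedy rule that we analyze is essentially that of \citet{dtv}, and our one inequality is the first-move case of their per-iteration estimate. Vertex elimination is classical: it is the pivot step of the Floyd--Warshall algorithm \citep{floyd} and the basic operation of contraction hierarchies \citep{geisberger}. Our contribution is to use it to reduce the online problem to a smaller instance of itself. For predictions that never overestimate, a bound of the same form has long been known for Korf's LRTA$^*$ algorithm \citep{korf,koenigsimmons,koenig01}. Appendix~\ref{sec:survey} compares that argument with ours. Our proofs use no result from any of these works.

\paragraph{Organization}
Section~\ref{sec:results} states the results. The complete proof of the main theorem consists of Lemma~\ref{lem:elim} in Section~\ref{sec:prelim} and the induction in Section~\ref{sec:absolute}. Section~\ref{sec:relative} adapts the algorithm to relative error, and Appendix~\ref{sec:proofs} contains its analysis.

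\subsection{Summary Of Results}\label{sec:results}

The model is that of \citet{dtv}.
\begin{description}
\item[The Exploration Problem] An instance consists of a directed graph $G=(V,E)$ with $n$ vertices and nonnegative arc lengths, a root $r$, a goal $g$, and predictions $f:V\to\mathbb{R}$. On visiting a vertex, the agent learns whether it is the goal. It also sees the arcs leaving the vertex, their lengths, and the names and predictions of their endpoints.
\end{description}
We write $d(v)$ for the distance from $v$ to $g$, $\opt=d(r)$ for the optimal cost, and $\alg$ for the distance that the agent travels.

\paragraph{Exploration Under Absolute Error}
The total underestimate and the largest overestimate are
\[
  \cE_1^- = \sum_{v\in V}\max\{0,\,d(v)-f(v)\},
  \qquad
  \cE_\infty^+ = \max_{v\in V}\max\{0,\,f(v)-d(v)\}.
\]

\begin{theorem}[{\citealp[Theorem~1]{dtv}}]\label{thm:main}
There is a deterministic exploration algorithm that, on every weighted directed graph, reaches the goal with
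\[
  \alg\le \opt+\cE_1^-+n\cdot\cE_\infty^+ .
\]
\end{theorem}

The algorithm needs neither $n$ nor any information about the errors. Lower bounds in \citep[Section~3]{dtv} show that both error terms are necessary.

\paragraph{Relative Errors}
Suppose now that, for some $\eps\in(0,1)$,
\begin{equation}\label{eq:relative}
  (1-\eps)\,d(v)\le f(v)\le(1+\eps)\,d(v)\qquad\text{for all }v\in V.
\end{equation}
Predictions are called \emph{admissible} if $f(v)\le d(v)$ for all $v$.

\begin{theorem}\label{thm:relative}
There is a deterministic exploration algorithm, independent of $\eps$, that reaches the goal on every weighted undirected graph satisfying \eqref{eq:relative} with
\[
  \alg\le(1+\eps)\Bigl(1+\frac{4n\eps}{1-\eps}\Bigr)\opt .
\]
If the predictions are also admissible, it has $\alg\le\bigl(1+\frac{2n\eps}{1-\eps}\bigr)\opt$.
\end{theorem}

For trees and known $\eps$, \citet[Theorem~2]{dtv} obtain the ratio $\frac1{1-\eps}+\frac{4n\eps}{(1-\eps)^2}$, and the same ratio as ours in the admissible case. Since $1+\eps\le\frac1{1-\eps}$, Theorem~\ref{thm:relative} implies both bounds. For trees and unknown $\eps<1/3$, their Theorem~3 gives a second algorithm with ratio $2+O\bigl(n\eps\frac{5+3\eps}{(1-3\eps)^2}\bigr)$. In that range our ratio is at most $\frac43+8n\eps$. They asked whether these guarantees extend beyond trees. Theorem~\ref{thm:relative} shows that, with a different algorithm, they hold on all undirected graphs.

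\section{Technical Preliminaries and Notation}\label{sec:prelim}

For distinct vertices $x,y$, let $\ell(x,y)$ be the length of the arc from $x$ to $y$, with $\ell(x,y)=\infty$ if there is none. Loops and all but the shortest of parallel arcs are ignored. A graph is undirected if $\ell$ is symmetric. We assume that every vertex can reach $g$, since otherwise $\cE_1^-=\infty$ and there is no bound to prove.

\paragraph{Vertex Elimination}
To \emph{eliminate} a vertex $z$, delete it and join the remaining vertices by arcs of length
\[
  \ell'(x,y)=\min\{\ell(x,y),\ \ell(x,z)+\ell(z,y)\}.
\]
We denote the resulting graph by $G\ominus z$. Its vertices keep their predictions.

\begin{lemma}\label{lem:elim}
Let $z\ne g$. Every vertex of $G\ominus z$ has the same distance to $g$ as in $G$. An agent in $G$ that has visited $z$ can execute any exploration algorithm on $G\ominus z$ at the same cost.
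\end{lemma}

\begin{proof}
Each arc of $G\ominus z$ stands for a walk in $G$ of the same length. Conversely, a path in $G$ that passes through $z$ can skip it without becoming longer. So distances are unchanged. At a vertex $x$, the agent knows the arcs leaving $x$ and $z$ and the predictions at their endpoints, so it knows all that would be revealed at $x$ in $G\ominus z$. It crosses an arc by following the corresponding walk.
\end{proof}

\section{Exploration Under Absolute Error}\label{sec:absolute}

The agent takes the arc that looks best, eliminates the vertex it came from, and starts afresh. In the pseudocode, $\ell$ always refers to the current graph, and ties are broken arbitrarily.

\begin{algorithm}[H]
\caption{\textsc{Eliminate}$(G,r)$}\label{alg:main}
\begin{algorithmic}
\While{$r\ne g$}
  \State walk to an out-neighbor $v$ of $r$ that minimizes $\ell(r,v)+f(v)$
  \State $G\gets G\ominus r$; \ $r\gets v$
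\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Fix a number $M$ and put $s(u)=d(u)+M-f(u)$. We show by induction on $n$ that, on every instance with $s\ge0$, Algorithm~\ref{alg:main} reaches $g$ with
\begin{equation}\label{eq:claim}
  \alg\le d(r)+\sum_{u\ne r}s(u).
\end{equation}
The theorem is the case $M=\cE_\infty^+$, where $0\le s(u)\le\max\{0,d(u)-f(u)\}+\cE_\infty^+$.

If $r=g$, the cost is zero and \eqref{eq:claim} holds. Otherwise, let $v$ be the vertex that the agent picks first, and let $x$ follow $r$ on a shortest path to $g$. Then
\begin{equation}\label{eq:first}
  \ell(r,v)+f(v)\ \le\ \ell(r,x)+f(x)\ \le\ \ell(r,x)+d(x)+M\ =\ d(r)+M .
\end{equation}
That is, the first move costs at most $d(r)-d(v)+s(v)$. By Lemma~\ref{lem:elim}, the rest of the run is a search of $G\ominus r$ from $v$, with $d$ and $s$ unchanged. By induction, it reaches $g$ at cost at most $d(v)+\sum_{u\ne r,v}s(u)$. Adding the two costs gives \eqref{eq:claim}.
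\end{proof}

The proof in fact gives $n-1$ in place of $n$. For admissible predictions, it bounds the cost by $\opt$ plus the $\ell_1$ norm of the errors.

\section{Exploration Under Relative Error}\label{sec:relative}

Under \eqref{eq:relative}, errors may grow with the distance to $g$, so the agent must not drift away from the goal. \citet{dtv} prevent this on trees by confining the search to a ball, or by reweighting the greedy rule. Elimination offers a more direct remedy. After a move, the agent has visited both ends of an edge and may eliminate either one. It eliminates the end with the larger prediction and continues from the other.

\begin{algorithm}[H]
\caption{\textsc{Eliminate-Larger}$(G,r)$}\label{alg:relative}
\begin{algorithmic}
\While{$r\ne g$}
  \State walk to a neighbor $v$ of $r$ that minimizes $\ell(r,v)+f(v)$
  \If{$f(v)\le f(r)$}
    \State $G\gets G\ominus r$; \ $r\gets v$
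  \Else
    \State walk back to $r$; \ $G\gets G\ominus v$
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

The prediction at the root now never increases. Walking back is cheap, because the analogue of \eqref{eq:first} shows that a chosen edge along which the prediction increases must be short. This gives Theorem~\ref{thm:relative}; the induction is written out in Appendix~\ref{sec:proofs}. The dependence on $n\eps$ is necessary even on trees \citep[Section~4]{dtv}.

\section{Conclusions and Future Directions}

The exploration problem is closed under eliminating a visited vertex. As a result, the absolute and relative error guarantees each follow from an estimate for a single round. For relative error, Theorem~\ref{thm:relative} exceeds the lower bound $1+n\eps$ of \citet{dtv} by a factor of $O(1/(1-\eps))$, and we do not know the correct behavior as $\eps\to1$. It would also be interesting to see whether elimination helps when the error is measured by the number of wrong predictions, as in \citet{banerjee}.

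\appendix

\section{Survey of Related Works}\label{sec:survey}

\paragraph{Searching with predictions}
In terms of the original graph, Algorithm~\ref{alg:main} repeatedly moves to the unvisited vertex that minimizes its prediction plus the length of a shortest route to it through visited vertices. This is the rule of \citet{dtv}, except that their routes may use any edge observed so far. Lemma~\ref{lem:elim} takes over the role of their comparison between explored and true distances. In other settings, \citet{cabello} study multiplicative distance predictions in Euclidean space, and \citet{cosson} study teams of agents that explore a tree with predictions of subtree sizes.

\paragraph{Real-time heuristic search}
LRTA$^*$ \citep{korf} keeps a label $h(v)$ at each vertex, initially $f(v)$. At $u$, it selects an arc minimizing $\ell(u,v)+h(v)$, stores this minimum in $h(u)$, and crosses the arc. For admissible predictions and positive lengths, its cost is known to satisfy \eqref{eq:claim} with $M=0$; see \citep{koenigsimmons,koenig01} and the chapter on real-time search in \citep{edelkamp}.

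When all lengths are positive, that analysis adapts to Theorem~\ref{thm:main}. The bound $h\le d+M$ is an invariant, and the sum of the labels away from the agent's position grows by the length of each move. Bounded cost then forces termination. This route needs an invariant on changing labels, a potential function and a termination argument, and it fails for arcs of length zero, on which LRTA$^*$ can cycle forever. In our induction the predictions never change, termination is automatic, and zero lengths need no special care.

Two other ideas from this literature are close to ours. A version of LRTA$^*$ that always heads for the nearest unvisited vertex is studied in \citep{koenig98}. The return step of Algorithm~\ref{alg:relative} resembles the backtracking moves analyzed in \citep{bulitko}.

\section{Missing Proofs}\label{sec:proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:relative}}]
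Fix $0<a\le1\le b$ and put $\delta=b/a-1$. We show by induction on $n$ that, on every undirected instance with $a\,d\le f\le b\,d$, Algorithm~\ref{alg:relative} reaches $g$ with
\begin{equation}\label{eq:relclaim}
  \alg\le f(r)+2(n-1)\,\delta f(r).
\end{equation}
These hypotheses give $f\ge0$ and $f(g)=0$. Elimination keeps $\ell$ symmetric, so by Lemma~\ref{lem:elim} they survive the elimination of any vertex other than $g$.

If $r=g$, the cost is zero. Otherwise, let $v$ be the vertex that the agent picks first, and let $x$ follow $r$ on a shortest path to $g$. Then
\[
  \ell(r,v)+f(v)\ \le\ \ell(r,x)+b\,d(x)\ \le\ b\,d(r)\ \le\ f(r)+\delta f(r).
\]

If $f(v)\le f(r)$, the first round costs at most $f(r)-f(v)+\delta f(r)$. By induction, the search of $G\ominus r$ from $v$ costs at most $f(v)+2(n-2)\delta f(v)\le f(v)+2(n-2)\delta f(r)$.

If $f(v)>f(r)$, then $f(v)>0$, so $v\ne g$. Moreover $\ell(r,v)\le\delta f(r)$, so the round trip costs at most $2\delta f(r)$. By induction, the search of $G\ominus v$ from $r$ costs at most $f(r)+2(n-2)\delta f(r)$.

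In both cases, adding the two costs gives \eqref{eq:relclaim}. Since $f(r)\le b\cdot\opt$, we obtain $\alg\le b\,(1+2n\delta)\opt$. The first bound of the theorem is the case $a=1-\eps$, $b=1+\eps$, where $\delta=2\eps/(1-\eps)$. The second is the case $a=1-\eps$, $b=1$, where $\delta=\eps/(1-\eps)$.
\end{proof}

\end{document}
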